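\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}
\newtheorem*{lemmaA}{Lemma A}
\newtheorem*{lemmaB}{Lemma B}
\theoremstyle{remark}
\newtheorem*{not*}{Notation}
\newtheorem*{claim*}{Claim}
\newtheorem*{fact*}{Fact}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}

\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\F{\mathbb{F}}
\def\G{\mathbb{G}}
\def\cA{\mathcal{A}}
\def\cC{\mathcal{C}}
\def\cH{\mathcal{H}}
\def\cK{\mathcal{K}}
\def\cS{\mathcal{S}}
\def\cV{\mathcal{V}}
\def\bl{\mathbf{l}}
\def\ba{\mathbf{a}}
\def\eps{\varepsilon}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Core}{Core}
\DeclareMathOperator{\Grow}{Grow}

\begin{document}

\title{Almost Euclidean sections of the $N$-dimensional cross-polytope
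using $2^{(\log N)^\gamma}$ random bits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Subspaces of $\ell_1^N$ with proportional dimension and bounded Euclidean
distortion can be generated from $O(N)$ random bits (Lovett and Sodin), and
even from $N^\gamma$ bits for any fixed $\gamma>0$ (Guruswami, Lee and
Wigderson). We show that $2^{(\log N)^\gamma}$ bits suffice, again for any
fixed $\gamma>0$. The main step is to generate, from equally few bits, a
matrix of bounded norm with the restricted isometry property of order
$N^{1-o(1)}$.
\end{abstract}

\section{Introduction}

This paper is about subspaces of $\R^N$ on which the $\ell_1$ and $\ell_2$
norms are proportional up to a constant factor. By the theorems of Figiel,
Lindenstrauss and Milman \cite{FLM} and of Kashin \cite{Kash}, for every
$0<\eta<1$ there are subspaces $E\subset\R^N$ of dimension at least $\eta N$
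such that
\begin{equation}\label{emb}
\beta\sqrt N\,\|x\|_2\le\|x\|_1\le\sqrt N\,\|x\|_2
\qquad\text{for all } x\in E,
\end{equation}
where $\beta>0$ does not depend on $N$. The least admissible value of
$1/\beta$ is called the distortion of $E$.

These subspaces are random, and it is a long-standing problem to construct
one in deterministic polynomial time. Among explicit constructions, that of
Indyk \cite{I} has bounded distortion and dimension $N^{1-o(1)}$, and that of
Guruswami, Lee and Razborov \cite{GLR} has dimension $\eta N$ and distortion
$(\log N)^{O(\log\log\log N)}$.

Artstein-Avidan and Milman \cite{AM} asked how much randomness is needed to
keep both the dimension and the distortion, and showed that $O(N\log N)$ bits
are enough. Lovett and Sodin \cite{LS} lowered this to $O(N)$. Guruswami, Lee
and Wigderson \cite{GLW} then reached $N^\gamma$ bits for every fixed
$\gamma>0$, with distortion $2^{O_\eta(1/\gamma)}$. Indyk and Szarek
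\cite{IS} gave another proof and an almost isometric version. In both of
these constructions a constant factor is lost at each of about $1/\gamma$
steps, so neither gives (\ref{emb}) in proportional dimension with
$N^{o(1)}$ bits. We prove that far fewer bits suffice.

\begin{thm}\label{main}
For every $0<\eta,\gamma<1$ there is $\beta>0$ such that a subspace of $\R^N$
of dimension at least $\eta N$, satisfying (\ref{emb}) with probability
$1-o(1)$, can be generated in time polynomial in $N$ from
$O(2^{(\log N)^\gamma})$ random bits.
\end{thm}

We deduce this from a result on restricted isometries.

\begin{thm}\label{rip}
Let $0<\xi,\delta,\gamma<1$. For large $N$, a matrix $A$ with $N$ columns and
at most $\xi N$ rows can be generated in polynomial time from
$2^{(\log N)^\gamma}$ random bits so that, with probability $1-o(1)$, we have
$\|A\|\le C(\xi,\delta)$ and
\[ (1-\delta)\|x\|_2^2\le\|Ax\|_2^2\le(1+\delta)\|x\|_2^2 \]
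for every $x$ with at most $N2^{-(\log N)^{1-c\gamma}}$ non-zero coordinates.
Here $c>0$ is a universal constant.
\end{thm}

For comparison, the derandomization of Bandeira, Fickus, Mixon and Moreira
\cite{BFMM} uses more random bits than the order of sparsity. Explicit
matrices with $m$ rows reach sparsity slightly above $m^{1/2}$ in the work of
Bourgain, Dilworth, Ford, Konyagin and Kutzarova \cite{BDFKK}, and
$m^{2/3-o(1)}$ in that of K\"ummerle and Mixon \cite{KM}.

We do not remove the randomness altogether, and the problem of an explicit
construction remains open. Also, unlike \cite{LS}, we do not use a sign
matrix, and we claim no polylogarithmic bound on the memory.

\begin{not*}
Logarithms are to base $2$, and $[n]=\{1,\dots,n\}$. The symbol $\|\cdot\|$
stands for the Euclidean norm of a vector or the corresponding norm of an
operator. The parameters $\xi,\delta,\gamma$ are fixed and $N$ is large in
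terms of them; constants in $O(\cdot)$ may depend on them.
\end{not*}

\section{Construction}\label{constr}

With so few random bits we cannot take a union bound over sparse vectors.
Randomness will only supply a few small auxiliary matrices, and the main
estimate is deterministic.

The plan is as follows. We build many commuting convolution operators on
$\F_2^M$ which act on sparse vectors approximately as $S+S^*$, for
independent shifts $S$. Each application enlarges the support, so this
description is available only for polynomials of limited degree in the
operators. We turn the operators into involutions and substitute them into a
Boolean function whose Fourier weight lies at high degree, but which is
squeezed between polynomials of much lower degree. The low degree will control
the vectors that are killed by the backward shifts. The high degree will
force all other contributions onto smaller and smaller sets, until nothing is
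left of them.

\begin{dfn}
For $f:\{-1,1\}^n\to\R$, let $\err_t(f)$ be the minimum of $\E Z$ over all
polynomials $W,Z$ of degree at most $t$ such that $|f-W|\le Z$ on the cube.
The total influence of $f$ is
$\Inf(f)=\sum_{\cA\subset[n]}|\cA|\,\widehat f(\cA)^2$. We write
$f^{\otimes a}$ for the product of $a$ copies of $f$ in disjoint variables.
\end{dfn}

\begin{lemma}\label{bool}
There are an integer $k_0\ge2$ and a constant $0<c_0<1$ with the following
property. For every power $k$ of $k_0$ there are an explicit function
$g:\{-1,1\}^k\to\{-1,1\}$ with $\E g=0$ and an integer
$1\le t\le k^{-c_0}\Inf(g)$ such that
\[ \err_{(a+i)t}(g^{\otimes a})\le5^a\,100^{-i}
   \qquad\text{for all integers } a,i\ge0 . \]
\end{lemma}

The proof is in Section~\ref{secbool}. Let $k$ be the largest power of $k_0$
with $k^{40}\le(\log N)^\gamma$. Take $g,t$ from the lemma, put
$I=\Inf(g)\le k$, and set
\begin{gather*}
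m=k^5,\qquad n=km,\qquad \Delta=4kmt,\qquad p=\lceil\Delta\log^2k\rceil,
\qquad J=2^{k^2},\\
\rho=2^{-k^{10}},\qquad \eps=\rho^4,\qquad D=2^{k^{12}},\qquad r=\rho D,
\qquad s=k^{13}.
\end{gather*}
Let $R$ be an integer depending only on $\xi,\delta$, to be fixed later. We
call the elements of $\Sigma=[Rk]\times[n]$ {\em slots}, and put
$\cK=\bigotimes_{\sigma\in\Sigma}(\R^r\otimes\R^2)$. Let $M$ be the least
integer with $R\,2^M\dim\cK\ge N$, and let
\[ \G=\F_2^M,\qquad \cH=\ell_2(\G)\otimes\cK . \]
We regard the elements of $\cH$ as $\cK$-valued functions on $\G$. Finally,
set
\[ d=\Big\lceil\frac{5M}{kmI}\Big\rceil,\qquad
   \tau_*=\lfloor M-2M/k\rfloor,\qquad \tau_0=\tau_*-4dp . \]
These choices give $n\le\Delta\le p\le k^8$ and $\dim\cK\le2^{k^{20}}$, and
also
\[ k^{39}\le M\le\log N,\qquad \log M=O(\log k),\qquad k^{32}\le d\le M/k^5 .\]
The gap between $t$ and $I$ enters through the estimate
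$dp\le30M(t/I)\log^2k$, which yields
\begin{equation}\label{margin}
\log N-(\tau_0-2)\le k^{-c_0/2}\log N\le(\log N)^{1-c\gamma},
\qquad c=c_0/100 .
\end{equation}

Next we need a family of subspaces of $\G$. Denote by $|T/V|$ the number of
cosets of a subspace $V$ that meet a set $T$.

\begin{lemmaA}
One can compute in time polynomial in $N$ subspaces $V_1,\dots,V_D\subset\G$
of dimension at least $2d$ such that
\[ \sum_{v=1}^D|T/V_v|\ge(1-\eps)D|T|
   \qquad\text{whenever } T\subset\G,\ |T|\le2^{\tau_*}. \]
\end{lemmaA}

This is a form of the expander of Guruswami, Umans and Vadhan \cite{GUV}; see
Appendix~\ref{appguv}. Choose distinct multiples $d_\sigma\in[d,2d]$ of $4s$,
one for each slot, and subspaces $V_{\sigma,v}\subset V_v$ of dimension
$d_\sigma$. Let $H_{\sigma,v}$ be the convolution on $\G$ with the function
that equals $2^{-d_\sigma/2}(-1)^{x_1x_2+x_3x_4+\cdots}$ in some coordinates
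on $V_{\sigma,v}$ and vanishes elsewhere. This operator is symmetric and
orthogonal. Put $H_\sigma=\bigoplus_vH_{\sigma,v}$, acting on
$\ell_2(\G)\otimes\R^D$.

We use the following standard estimate \cite[Theorem 5.39]{V}.

\begin{fact*}
Let $\Theta$ be a matrix of independent uniform signs with $a$ rows, and let
$L$ be a fixed subspace of its domain, of dimension at most $b$. With
probability at least $1-2^{1-b}$, every unit vector $x\in L$ satisfies
$|a^{-1/2}\|\Theta x\|-1|\le C\sqrt{b/a}$, where $C$ is universal.
\end{fact*}

Let $B_1,\dots,B_J$ be independent $r\times D$ random sign matrices, divided
by $\sqrt r$. With probability $1-o(1)$ they have these two properties:
\begin{enumerate}
\item[(B1)] $\|\rho B_lB_l^*-1\|=O(\sqrt\rho)$ for every $l$.
\item[(B2)] For every set of at most $4\eps D$ indices $v\in[D]$, the columns
with these indices in all of $B_1,\dots,B_J$ together have a Gram matrix
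within $\sqrt\rho$ of the identity in operator norm.
\end{enumerate}
For (B1), use the Fact with $a=D$ and $b=r$. For (B2), use it with $a=r$ and
$b=\rho^3D\ge4\eps DJ$, noting that $\binom{D}{4\eps D}\le2^{b/2}$. We assume
(B1) and (B2) from now on.

For a pair $\alpha=(\sigma,l)\in\Sigma\times[J]$ define
\[ X_\alpha=\sqrt\rho\,B_lH_\sigma B_l^*,\qquad
z_\alpha=\cos(\theta X_\alpha)\otimes\begin{pmatrix}0&1\\1&0\end{pmatrix}
+\sin(\theta X_\alpha)\otimes\begin{pmatrix}1&0\\0&-1\end{pmatrix}. \]
Here $X_\alpha$ acts on $\ell_2(\G)$ and on the factor $\R^r$ of the slot
$\sigma$, and the $2\times2$ matrices act on the factor $\R^2$ of that slot.
The number $\theta=1.91\ldots$ is half the first positive zero of the Bessel
function of order one. Thus $\cos\theta x$ and $\sin\theta x$ have mean zero
under the semicircle law on $[-2,2]$.

Each $z_\alpha$ is a symmetric involution of $\cH$. Operators belonging to
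different slots commute, because convolutions on $\G$ commute. We may
therefore substitute them into $F=g^{\otimes m}$, a function of $n$
variables, and obtain symmetric involutions
\[ F_{j,l}=F\big(z_{(j,1),l},\dots,z_{(j,n),l}\big),
   \qquad j\in[Rk],\ l\in[J]. \]
Given signs $\zeta_{j,l}=\pm1$, put
\[ Y_j=\frac1{\sqrt J}\sum_{l=1}^J\zeta_{j,l}F_{j,l},\qquad
   Y_\cC=\prod_{j\in\cC}Y_j\quad(\cC\subset[Rk]). \]
The $Y_j$ are symmetric and commute with each other. Our main estimate is the
following.

\begin{lemma}\label{key}
Suppose that $|\cC|=2k$ and that $\|Y_j\|\le M$ for all $j\in\cC$. If
$x,y\in\cH$ are supported on a set $T\subset\G$ with $|T|\le2^{\tau_0-2}$,
then
\[ |\langle y,Y_\cC x\rangle|\le J^{-1/3}\|x\|\|y\| . \]
\end{lemma}

Sections~\ref{secshift} and \ref{secprod} are devoted to its proof.

\begin{proof}[Proof of Theorem~\ref{rip}]
Split $[Rk]$ into sets $\cC_1,\dots,\cC_R$ of size $k$, and write
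$\cK=\cK_1\otimes\dots\otimes\cK_R$ accordingly. The common dimension $\nu$ of
the $\cK_a$ is at least $2^k$. Draw $w=M^{5k}$ independent arrays of uniform
signs $(\zeta_{j,l})$, and denote by $Y^{(i)}_a$ the operator $Y_{\cC_a}$
built from the $i$-th array. It acts on $\ell_2(\G)\otimes\cK_a$.

The tail bound for matrix Rademacher series \cite[Theorem 1.2]{T} gives
\[ \P\{\|Y_j\|>M\}\le4Ne^{-M^2/2}. \]
Hence, with probability $1-o(1)$, we have $\|Y_j\|\le M$ for all $j$ and all
the arrays.

Since $\E Y_j^2=1$, independence gives $\E(Y_a^{(i)})^2=1$. Replacing
$(Y_a^{(i)})^2$ by zero when its norm exceeds $M^{2k}$ changes the mean by
$o(1)$, because this norm never exceeds $J^k$. By the matrix Hoeffding
inequality \cite[Theorem 1.3]{T}, the average over $i$ of the truncated
matrices deviates from its mean by more than $1/M$ with probability at most
$4N\exp(-\Omega(wM^{-4k-2}))=o(1)$. Consequently, with probability $1-o(1)$
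the maps
\[ U_ax=w^{-1/2}\big(Y_a^{(1)}x,\dots,Y_a^{(w)}x\big) \]
satisfy $\|U_a^*U_a-1\|=o(1)$.

Let $\kappa$ be a large integer depending only on $\delta$. For each $a$ let
\[ \Theta_a:\R^w\otimes\cK_a\to\R^\kappa\otimes\cK_a \]
be an independent random sign matrix, divided by $\sqrt{\kappa\nu}$. The map
$U_a$ commutes with translations of $\G$. In the basis of characters it is
therefore a direct sum of $2^M$ maps $\cK_a\to\R^w\otimes\cK_a$. Apply the
Fact to the range of each of these maps. Since $\nu\gg M$, with probability
$1-o(1)$ the operators $A_a=\Theta_aU_a$ satisfy
\[ \|A_a^*A_a-1\|\le\delta/2 . \]
The Fact also shows that, with probability $1-o(1)$, all the $\nu\times\nu$
blocks $\Theta_{a,e,i}$ of $\Theta_a$ ($e\in[\kappa]$, $i\in[w]$) have norm
$O(1)$.

Regard $A_a$ as a map $\cH\to\R^\kappa\otimes\cH$, and define
\[ A(x_1,\dots,x_R)=A_1x_1+\dots+A_Rx_R . \]
Then $\|A\|\le2\sqrt R$. There are at most $2\kappa N/R$ rows, which is at
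most $\xi N$ if we take $R=\lceil2\kappa/\xi\rceil$.

Suppose that $(x_1,\dots,x_R)$ has at most $2^{\tau_0-2}$ non-zero
coordinates. For $a\ne b$, the operators with index $a$ commute with those
with index $b$, so
\[ \langle A_ax_a,A_bx_b\rangle=\frac1w\sum_{e,i,i'}
\big\langle\Theta_{b,e,i'}^*x_a,\;
Y_a^{(i)}Y_b^{(i')}\Theta_{a,e,i}^*x_b\big\rangle . \]
The blocks do not enlarge supports in $\G$. By Lemma~\ref{key}, the right-hand
side is $O(wJ^{-1/3})\|x_a\|\|x_b\|$, and $wJ^{-1/3}=o(1)$ because
$\log w=O(k\log k)$. In view of (\ref{margin}), this proves the restricted
isometry property.

To finish, keep only $N$ of the columns and round the entries to precision
$N^{-2}$, which changes the matrix by $o(1)$ in norm. At most $2^{k^{21}}$
random bits were used, and every step takes polynomial time.
\end{proof}

To pass to Theorem~\ref{main} we use Tanner codes over the reals, following
\cite{GLR,GLW}. The version of their argument that we need is proved in
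Appendix~\ref{apptanner}.

\begin{lemmaB}
Consider an $L$-regular bipartite multigraph with $N'$ edges whose biadjacency
matrix has second singular value at most $\lambda L$. Let $E_0\subset\R^L$
satisfy (\ref{emb}) with constant $\beta_0$. Let $x$ be a real function on the
edges whose restriction to the edges at each vertex, taken in a fixed order,
belongs to $E_0$. Then there is a set $T$ of at most $C\lambda^2N'$ edges such
that
\[ \|x_{T^c}\|_2\le C\|x\|_1/\sqrt{N'}, \]
where $C$ depends only on $\beta_0$.
\end{lemmaB}

\begin{proof}[Proof of Theorem~\ref{main}]
Call an exponent $\vartheta$ {\em attainable} if the conclusion holds for every
$\eta$ with $O(2^{(\log N)^\vartheta})$ random bits. The exponent $1$ is
attainable by \cite{LS}. We show that if $\vartheta\in[\gamma,1]$ is
attainable, then so is $\max\{\gamma,(1-c\gamma/2)\vartheta\}$. Finitely many
such steps lead to $\gamma$.

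There are explicit $8$-regular graphs on any square number of vertices whose
non-trivial eigenvalues are at most $5\sqrt2<0.9\cdot8$ in absolute value
\cite[Section 8]{HLW}. Take the bipartite double cover of the $j$-th power of
such a graph, where $j=\lceil4(\log N)^{1-c\gamma}\rceil$. It has $L=8^j$ and
$\lambda=0.9^j$, and we can arrange that $N\le N'\le4N$.

Put $\xi=(1-\eta)/12$. Generate $E_0\subset\R^L$ of codimension at most
$\xi L$ using the exponent $\vartheta$, and generate $A$ by Theorem~\ref{rip}
with $N'$ columns and $\delta=1/2$. Since $\log L\le13(\log N)^{1-c\gamma}$,
the number of bits is as required. Let $E$ be the space of those
$x\in\operatorname{Ker}A$ that satisfy the vertex constraints of Lemma~B. Its
codimension is at most $3\xi N'\le(1-\eta)N$.

With probability $1-o(1)$, both $E_0$ and $A$ have the desired properties. For
$x\in E$, the set $T$ of Lemma~B is then small enough for Theorem~\ref{rip},
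because $\lambda^2\le2^{-1.2(\log N)^{1-c\gamma}}$. Hence
\[ \|x_T\|\le2\|Ax_T\|=2\|Ax_{T^c}\|\le2\|A\|\,\|x_{T^c}\| , \]
and so $\|x\|_2=O(\|x\|_1/\sqrt N)$. It remains to intersect $E$ with a
coordinate subspace of dimension $N$.
\end{proof}

\section{A Boolean function with low-degree approximations}\label{secbool}

\begin{proof}[Proof of Lemma~\ref{bool}]
We first find a function for which the degree of approximation is smaller
than the influence by a constant factor, and then compose it with itself. The
first step uses symmetrization and the extremal property of Chebyshev
polynomials, as is customary in the polynomial method (cf.\ \cite{NS}).

\medskip\noindent{\em The basic function.}
Let $\ell$ be a large multiple of $2^{14}$, and put
\[ b=2^{-12}\ell,\qquad u_0=2^{-20},\qquad k_0=20\ell+b. \]
Divide $k_0$ variables into $\ell$ blocks of length $20$ and $b$ extra
variables. Let $f=\pm1$ according as the number of all-ones blocks is even or
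odd. Let $\chi$ be the product of all $k_0$ variables, and let $\Phi=\chi f$.
Then $\E\Phi=0$ and
\[ \Inf(\Phi)=k_0-\Inf(f)=k_0-40\ell u_0\ge k_0-b/2 . \]
We claim that
\begin{equation}\label{base}
\err_{k_0-b}(\Phi)\le e^{-\ell u_0}.
\end{equation}
By linear programming duality (see Bazzi \cite{Baz}), the least mean of a
polynomial of degree at most $k_0-b$ that majorizes $\pm\Phi$ equals the
largest mean of $\pm\Phi$ under a $(k_0-b)$-wise independent distribution
$\mu$ of uniform signs. So it is enough to show that
$|\E_\mu\Phi|\le e^{-\ell u_0}$ for every such $\mu$.

The density of $\mu$ is $1+\chi P$ with $\deg P<b$. Let $\bar P$ be the average
of $P$ over the extra variables. Under the uniform measure, conditioning on the
blocks and on $\chi$ leaves any $b-1$ extra variables uniform. The conditional
mean of the density is therefore $1+\chi\bar P$, and hence $|\bar P|\le1$.
Moreover, $\E_\mu\Phi=\E\bar Pf$.

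Let $\phi(u)$ be the mean of $\bar P$ when each block, independently, is
all-ones with probability $u$ and is otherwise uniform among the remaining
values. Then $\phi$ is a polynomial of degree less than $b$, bounded by $1$ on
$[0,1]$. Comparison with the Chebyshev polynomial gives
$|\phi(-u)|\le e^{2b\sqrt u}$ for $u\ge0$. Multiplying the uniform measure by
$f$ changes the sign of the all-ones atom in each block, so
\[ |\E\bar Pf|=(1-2u_0)^\ell\,\Big|\phi\Big(\frac{-u_0}{1-2u_0}\Big)\Big|
\le e^{-2\ell u_0+3b\sqrt{u_0}}\le e^{-\ell u_0}. \]
This proves (\ref{base}).

\medskip\noindent{\em Products.}
Note that $\err_t$ is a seminorm. Let $0<\eps_0\le1/200$, and suppose that a
Boolean function $g$ satisfies
\begin{equation}\label{profile}
\err_{jt}(g)\le\eps_0^j\qquad\text{for all } j\ge1 .
\end{equation}
We show by induction on $a$ that
\begin{equation}\label{xor}
\err_{(a+i)t}(g^{\otimes a})\le5^a(2\eps_0)^i\qquad\text{for all } i\ge0 .
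\end{equation}
The case $a=0$ is trivial. Let $W_j,Z_j$ be the polynomials provided by
(\ref{profile}), and let $W_0=0$, $Z_0=1$. In the first factor of
$g^{\otimes a}$ write
\[ g=\sum_{j=0}^i(W_{j+1}-W_j)+(g-W_{i+1}). \]
The $j$-th summand and its majorant $Z_j+Z_{j+1}$ have degree at most
$(j+1)t$, and the majorant has mean at most $2\eps_0^j$. Multiply this summand
by an approximation of degree $(a-1+i-j)t$ to the other $a-1$ factors. The
last term, multiplied by the other factors, is majorized by $Z_{i+1}$. Thus
\[ \err_{(a+i)t}(g^{\otimes a})
\le\sum_{j=0}^i2\eps_0^j\,5^{a-1}(2\eps_0)^{i-j}+\eps_0^{i+1}
\le5^a(2\eps_0)^i . \]

\medskip\noindent{\em Composition.}
The ratio $k_0/b$ does not depend on $\ell$, so we can fix $\eps_0$ such that
$10^{k_0}(2\eps_0)^{b/8}\le1$ for every $\ell$. Suppose that $\E g=0$ and that
(\ref{profile}) holds. Let $\Phi\circ g$ denote $\Phi$ applied to $k_0$ copies
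of $g$ in disjoint variables. We claim that, if $\ell$ is a large enough
constant, then $\Phi\circ g$ satisfies (\ref{profile}) with
$t'=(k_0-3b/4)t$ in place of $t$.

For $j\ge2$, expand $\Phi$ into at most $2^{k_0}$ monomials and apply
(\ref{xor}) to each of them, with $i\ge jk_0/4$. This gives
\[ \err_{jt'}(\Phi\circ g)\le10^{k_0}(2\eps_0)^{jk_0/4}
\le(2\eps_0)^{jk_0/8}\le\eps_0^j . \]
For $j=1$, take $W,Z$ from (\ref{base}). Their Fourier coefficients are at most
$2$ and $1$ in absolute value, respectively, and (\ref{xor}) applies to their
monomials with $i\ge b/4$. Since $|\Phi\circ g-W\circ g|\le Z\circ g$,
\[\begin{split}
\err_{t'}(\Phi\circ g)&\le\err_{t'}(W\circ g)+\E Z+2\err_{t'}(Z\circ g)\\
&\le e^{-\ell u_0}+4\cdot10^{k_0}(2\eps_0)^{b/4}\le\eps_0 .
\end{split}\]

Start with a single variable and $t=1$, and compose $h$ times. Total influence
is multiplicative under composition of Boolean functions of mean zero. We
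obtain a function $g$ of $k=k_0^h$ variables with
\[ t=(k_0-3b/4)^h,\qquad \Inf(g)\ge(k_0-b/2)^h . \]
Together with (\ref{xor}), this proves the lemma.
\end{proof}

\section{Action on sparse vectors}\label{secshift}

Fix $T\subset\G$ with $|T|\le2^{\tau_0-2}$, and put $\omega=2^{-k^9}$. We show
that near $T$ the operators $X_\alpha$ follow the usual shift model of
semicircular variables (see \cite{VDN}). The shifts depend on $T$ and serve
only in the analysis.

\begin{lemma}\label{shift}
There are increasing sets $T_\tau\subset\G$ ($\tau\le\tau_*$), empty for
$\tau<0$ and with $T\subset T_{\tau_0}$, and operators $S_\alpha$ on $\cH$ that
act trivially on the factors $\R^2$, with the following properties. Denote by
$\cH_\tau$ the space of vectors supported on $T_\tau$, and let
$q_\alpha=1-S_\alpha S_\alpha^*$.
\begin{enumerate}[(a)]
\item $\|\sum_lS_{\sigma,l}S_{\sigma,l}^*\|\le2$ for every slot $\sigma$. In
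particular, $\|S_\alpha\|\le\sqrt2$ and $\|q_\alpha\|\le1$.
\item For $\tau\le\tau_*-3d$, the operators $X_\alpha$ and $S_\alpha$ map
$\cH_\tau$ into $\cH_{\tau+3d}$, the operator $S_\alpha^*$ maps it into
$\cH_{\tau-d+s}$, and $q_\alpha$ maps it into $\cH_{\tau+2s}$.
\item The restrictions to $\cH_{\tau_*-9d}$ of
\[ X_\alpha-S_\alpha-S_\alpha^*,\quad S_\alpha^*S_\alpha-1,\quad
[S_\alpha,S_{\alpha'}],\quad[S_\alpha,S_{\alpha'}^*],\quad
[S_\alpha^*,S_{\alpha'}^*] \]
have norm at most $\omega$, where $\alpha$ and $\alpha'$ have different slots.
\end{enumerate}
\end{lemma}

\begin{proof}
{\em Levels.} Say that a set $U$ is {\em dense} in a coset if it contains at
least a fraction $\rho^2$ of it. Let $\Core_\sigma(U)$ consist of the points
$x\in\G$ such that $U$ is dense in $x+V_{\sigma,v}$ for more than $2\eps D$
values of $v$. Let $\Grow_\sigma(U)=\bigcup_v(U+V_{\sigma,v})$. Both operations
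are monotone in $U$. For $|U|\le2^{\tau_*}$ we have
\begin{equation}\label{sizes}
|\Grow_\sigma(U)|\le D2^{d_\sigma}|U|,\qquad
|\Core_\sigma(U)|\le\rho^{-6}2^{-d_\sigma}|U| .
\end{equation}
The first bound is clear. For the second, count the pairs consisting of an
index $v$ and a coset of $V_{\sigma,v}$ in which $U$ is dense. There are at
most $D\rho^{-2}2^{-d_\sigma}|U|$ of them. The inequality of Lemma~A also holds
for the smaller subspaces $V_{\sigma,v}$. So a subset $U'$ of the core with
$|U'|\le2^{\tau_*}$ meets at least $2\eps D|U'|-\eps D|U'|$ of these cosets.
Thus $|U'|\le\rho^{-6}2^{-d_\sigma}|U|$. This is less than $2^{\tau_*}$, so
the same bound holds for the whole core.

Let $(T_\tau)$, indexed by the integers $\tau\le\tau_*$, be the smallest family
of sets such that $T\subset T_{\tau_0}$ and, for all $\tau$ and $\sigma$,
\[ T_\tau\supset T_{\tau-1},\qquad
T_\tau\supset\Grow_\sigma(T_{\tau-d_\sigma-s}),\qquad
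T_\tau\supset\Core_\sigma(T_{\tau+d_\sigma-s}). \]
The last inclusion is imposed when $\tau+d_\sigma-s\le\tau_*$. The family is
reached from the empty one by repeatedly replacing each $T_\tau$ with the
union of the sets it is required to contain. This iteration is increasing. By
(\ref{sizes}) it preserves the bounds $|T_\tau|\le2^\tau$, since
\[ \tfrac14+\tfrac12+|\Sigma|(D+\rho^{-6})2^{-s}\le1 . \]
In particular, $T_\tau$ is empty for $\tau<0$. For real $\tau$ put
$T_\tau=T_{\lfloor\tau\rfloor}$. The {\em level} of a point of $T_{\tau_*}$ is
the least $\tau$ for which it belongs to $T_\tau$. Call a point {\em safe} if
its level is at most $\tau_*-3d$.

\medskip\noindent{\em Centres and leaves.}
By Lemma~A, for $U\subset T_{\tau_*}$ there are at most $2\eps D|U|$ pairs
$(x,v)\in U\times[D]$ such that $x+V_v$ contains another point of $U$.
Repeatedly removing a point that occurs in at most $2\eps D$ such pairs, we can
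order $T_{\tau_*}$ so that every point $x$ is the first one in $x+V_v$ for all
but $2\eps D$ values of $v$.

Fix a slot $\sigma$, and let $x$ be a safe point of level $\tau$. All points of
$x+V_{\sigma,v}$ have level at most $\tau+d_\sigma+s$. Call $x$ a
{\em $v$-centre} if it is the first point of this coset and
$T_{\tau-1+d_\sigma-s}$ is not dense in the coset. In that case the points of
the coset outside $T_{\tau-1+d_\sigma-s}$ are its {\em $v$-leaves}. Their
levels are within $s$ of $\tau+d_\sigma$.

Since $x\notin T_{\tau-1}$, the point $x$ is not in
$\Core_\sigma(T_{\tau-1+d_\sigma-s})$. Hence every safe point is a $v$-centre
for all but $4\eps D$ values of $v$. A leaf is never first in its coset, so
every point is a $v$-leaf for at most $2\eps D$ values of $v$.

On $\ell_2(\G)\otimes\R^D$, let $\pi$ be the coordinate projection onto the
pairs $(x,v)$ in which $x$ is a $v$-centre. Let $K$ be obtained from
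$H_\sigma\pi$ by keeping only the entries that lead from a centre to its
leaves. Each coset has at most one centre, and the entries of $H_{\sigma,v}$
within a coset have equal absolute values. Therefore
\[ \|K\|\le1,\qquad\|H_\sigma\pi-K\|\le\rho,\qquad\pi K=0 . \]
It follows that $\|K^*K-\pi\|\le2\rho$ and
\begin{equation}\label{split}
\|H_\sigma-K-K^*-(1-\pi)H_\sigma(1-\pi)\|\le3\rho .
\end{equation}
Define $S_{\sigma,l}=\sqrt\rho\,B_lKB_l^*$. This operator raises levels by an
amount within $s$ of $d_\sigma$, which gives (b).

\medskip\noindent{\em The relations.}
Apply (B2) at each point to the indices $v$ for which it is a leaf, and then
apply (B1). We get
\[ \Big\|\sum_lS_{\sigma,l}u_l\Big\|^2
\le(1+\sqrt\rho)\sum_l\rho\|KB_l^*u_l\|^2\le2\sum_l\|u_l\|^2, \]
which is (a). In the same way,
$\|S_{\sigma,l}^*S_{\sigma,l}-\rho B_l\pi B_l^*\|=O(\sqrt\rho)$.

Now apply (B2) at each safe point to the indices $v$ for which it is not a
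centre. This gives
\begin{equation}\label{wild}
\|(1-\pi)B_l^*u\|\le2\|u\|\qquad\text{for } u\in\cH_{\tau_*-3d}.
\end{equation}
Together with (B1), it shows that $S_\alpha^*S_\alpha-1$ has norm
$O(\sqrt\rho)$ on $\cH_{\tau_*-3d}$. The operator
$X_\alpha-S_\alpha-S_\alpha^*$ maps $\cH_{\tau_*-6d}$ into $\cH_{\tau_*-3d}$.
By (\ref{split}), (\ref{wild}) and (B1), its norm there is at most
$\sqrt\rho\,(4+3\rho\|B_l\|^2)=O(\sqrt\rho)$.

Finally, let $\alpha,\alpha'$ have slots $\sigma\ne\sigma'$, and let $u$ be a
unit vector supported on a single level $\tau\le\tau_*-9d$. Since $X_\alpha$
and $X_{\alpha'}$ commute,
\[ \|[S_\alpha+S_\alpha^*,\,S_{\alpha'}+S_{\alpha'}^*]u\|=O(\sqrt\rho). \]
Expand the left-hand side into four commutators applied to $u$. These four
vectors are supported on levels within $2s$ of the respective numbers
$\tau\pm d_\sigma\pm d_{\sigma'}$, which are at least $8s$ apart. So the
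vectors are orthogonal, and each has norm $O(\sqrt\rho)$. Summing over at most
$M+1$ levels, we obtain (c), as $M\sqrt\rho=o(\omega)$.
\end{proof}

For a set $\cA$ of pairs $\alpha$ with distinct slots, write
$z_\cA=\prod_{\alpha\in\cA}z_\alpha$.

\begin{lemma}\label{vac}
Let $\cV$ be a set of at most $2kn$ pairs $\alpha$ with distinct slots, and let
$Q$ be the product of the $q_\alpha$, $\alpha\in\cV$, in any order. Let
$\cA\subset\cV$ with $1\le|\cA|\le\Delta$. If $u\in\cH_\tau$ is a unit vector
and $\tau\le\tau_0+d$, then
\begin{enumerate}[(i)]
\item $\dist\big(Qz_\cA u,\ \cH_{\tau-3d|\cA|/4}\big)\le2^{-p}$;
\item $|\langle Qu,z_\cA Qu\rangle|\le2^{-p}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first expand $Qz_\cA u$, allowing $\tau\le\tau_0+2d$. Every vector in the
computation is obtained from $u$ by at most $p$ operators of the types
$X,S,S^*$ and at most $4kn$ operators $q_\alpha$. By Lemma~\ref{shift}(b) it
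lies in $\cH_{\tau_0+3dp+3d}\subset\cH_{\tau_*-20d}$. There $X_\alpha$ has norm
at most $3$, and the relations of Lemma~\ref{shift}(c) hold. With error
$O(\omega)$, so do their consequences: $q_\alpha S_\alpha=0$,
$S_\alpha^*q_\alpha=0$, and $q_\alpha$ commutes with the operators $S,S^*$ of
other slots.

Write $z_\cA=\psi((X_\alpha)_{\alpha\in\cA})$. The function $\psi$ is a sum of
$2^{|\cA|}$ exponentials $\exp(i\theta\sum\pm x_\alpha)$, whose coefficients
are matrices of norm at most $1$ acting on the (complexified) factors $\R^2$.
Let $\psi_p$ be its Taylor polynomial of total degree $p-1$. For real $y$, the
corresponding remainder of $e^{iy}$ is at most $|y|^p/p!$. Hence both
$\|z_\cA u-\psi_p(X)u\|$ and the maximum of $\|\psi-\psi_p\|$ on $[-2,2]^\cA$
are at most
\[ \omega'=2^\Delta(6\Delta)^p/p!\le\big(O(1)/\log^2k\big)^p . \]

Let $\mathrm U_0=1$, $\mathrm U_1=x$,
$\mathrm U_{a+1}=x\mathrm U_a-\mathrm U_{a-1}$ be the orthonormal polynomials
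of the semicircle law. Expand $\psi_p=\sum_\ba c_\ba\mathrm U_\ba$ in their
products. There are $2^{O(p)}$ multi-indices $\ba=(a_\alpha)$, and
$\|c_\ba\|\le2$. If some $a_\alpha$ is zero, then $\psi$ is orthogonal to
$\mathrm U_\ba$ by the choice of $\theta$, so $\|c_\ba\|\le\omega'$.

If the relations were exact, the recurrence would give
$q_\alpha\mathrm U_a(X_\alpha)=q_\alpha(S_\alpha^*)^a$, and therefore
$Q\,\mathrm U_\ba(X)=QS^{*\ba}$, where
$S^{*\ba}=\prod_\alpha(S_\alpha^*)^{a_\alpha}$. To bound the actual error,
expand $\mathrm U_\ba(X)$ into words in $S$ and $S^*$. The absolute values of
the coefficients add up to $2^{O(p)}$. In each word, sort the letters by slot
and cancel all the products $S_\alpha^*S_\alpha$. If a letter $S_\alpha$
remains, move it to the left until it meets $q_\alpha$ and the word vanishes.
The surviving words add up to $QS^{*\ba}$, as they do for exact shifts. Each
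word needs $k^{O(1)}$ uses of the relations, and each use costs
$2^{O(p)}\omega$. Consequently
\begin{equation}\label{expand}
\Big\|Qz_\cA u-\sum_{\ba:\ \text{all }a_\alpha\ge1}c_\ba QS^{*\ba}u\Big\|
\le2^{O(p)}(\omega+\omega')\le2^{-p-1},
\end{equation}
where we used $p\le k^8$.

Every term of the sum belongs to $\cH_{\tau-|\cA|(d-s)+4kns}$, which proves
(i). For (ii), apply (\ref{expand}) with $Q^*$ in place of $Q$ and $Qu$ in
place of $u$. Each vector $S^{*\ba}Qu$ has norm at most $2^{O(p)}\omega$, since
its rightmost letter $S_\alpha^*$ can be moved to the right until it meets
$q_\alpha$. Thus $\|Q^*z_\cA Qu\|\le2^{-p}$.
\end{proof}

\section{Bound for the product}\label{secprod}

We keep the notation of the previous section, and put
\[ Q_{j,l}=\prod_{a=1}^nq_{(j,a),l},\qquad P_{j,l}=1-Q_{j,l},\qquad
   \Lambda=mId/3 . \]
Telescoping gives $\|P_{j,l}u\|\le\sqrt2\sum_a\|S_{(j,a),l}^*u\|$, and the same
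bound holds for $P_{j,l}^*$. So by Lemma~\ref{shift}(a), for every $u\in\cH$,
\begin{equation}\label{bessel}
\sum_l\|P_{j,l}u\|^2\le(2n)^2\|u\|^2,\qquad
\sum_l\|P_{j,l}^*u\|^2\le(2n)^2\|u\|^2 .
\end{equation}
The next lemma is where the large influence of $g$ is used.

\begin{lemma}\label{shrink}
Let $\tau\le\tau_0+d$ and $u_1,\dots,u_J\in\cH_\tau$. For every $j$,
\[ \dist\Big(\frac1{\sqrt J}\sum_l\zeta_{j,l}F_{j,l}u_l,\
\cH_{\tau-9\Lambda/8}\Big)
\le\frac{3n}{\sqrt J}\Big(\sum_l\|u_l\|^2\Big)^{1/2}. \]
\end{lemma}

\begin{proof}
Insert $1=P_{j,l}+Q_{j,l}$ to the left of $F_{j,l}$. By the dual form of the
second inequality in (\ref{bessel}), the terms with $P_{j,l}$ contribute at
most $2nJ^{-1/2}(\sum\|u_l\|^2)^{1/2}$. For the other terms, by
Cauchy--Schwarz, it suffices to show that for a unit vector $u\in\cH_\tau$,
\begin{equation}\label{one}
\dist\big(Q_{j,l}F_{j,l}u,\ \cH_{\tau-9\Lambda/8}\big)\le J^{-1/2}.
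\end{equation}

Abbreviate $Q=Q_{j,l}$ and $z=(z_{(j,a),l})_{a\le n}$. Write $F=f+f'$, where
$f$ collects the monomials of degree less than $mI/2$. Under the distribution
$\widehat F(\cA)^2$, the size $|\cA|$ is a sum of $m$ independent variables
with values in $[0,k]$ and mean $I\ge1$. Hoeffding's inequality gives
\[ \E f^2\le e^{-m/(2k^2)}=e^{-k^3/2}. \]

By Lemma~\ref{vac}(i), the vector $Qf'(z)u$ is within $2^{n-p}$ of
$\cH_{\tau-9\Lambda/8}$. Since $f$ has no constant term, the same lemma shows
that $Qf(z)u$ is within $2^{n-p}$ of $\cH_\tau$. For a unit vector
$u'\in\cH_\tau$, Lemma~\ref{vac}(ii), applied to the monomials of $f^2$, gives
\[ |\langle u',Qf(z)u\rangle|^2\le\langle Q^*u',f(z)^2Q^*u'\rangle
\le\E f^2+2^{n-p}. \]
These three estimates imply (\ref{one}), because $p-n\ge k^6$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{key}]
For $\cS\subset\cC$ and $\bl=(l_j)\in[J]^\cS$, put
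\[ F_\bl=\prod_{j\in\cS}\zeta_{j,l_j}F_{j,l_j},\qquad
P_\bl=\prod_{j\in\cS}P_{j,l_j},\qquad Q_\bl=\prod_{j\in\cS}Q_{j,l_j}, \]
with the factors in increasing order of $j$. Define
\[ G_\cS=J^{-|\cS|/2}\sum_{\bl\in[J]^\cS}F_\bl P_\bl . \]
Iterating (\ref{bessel}), we get
\begin{equation}\label{bessel2}
\sum_{\bl\in[J]^\cS}\|P_\bl u\|^2\le(2n)^{2|\cS|}\|u\|^2,
\qquad\text{and so}\qquad\|G_\cS\|\le(2n)^{|\cS|}.
\end{equation}
Call a quantity {\em negligible} if it is at most $M^{O(k)}J^{-1/2}$ in
absolute value.

\begin{claim*}
If $u\in\cH_\tau$, $\|u\|\le1$ and $\tau\le\tau_0$, then the distance from
$G_\cS u$ to $\cH_{\tau-|\cS|\Lambda}$ is negligible.
\end{claim*}

Indeed, all the vectors $P_\bl u$ lie in $\cH_{\tau+2sn|\cS|}$, where
$2sn|\cS|\le d$ and $2sn\le\Lambda/8$. Carry out the summation defining
$G_\cS u$ one index $l_j$ at a time. After each summation, project
orthogonally onto the space given by Lemma~\ref{shrink}. Each normalized
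summation is a contraction for the $\ell_2$-sum of norms. By (\ref{bessel2}),
the total error is at most $|\cS|\cdot3nJ^{-1/2}(2n)^{|\cS|}$, which proves the
claim.

Now let $\emptyset\ne\cC'\subset\cC$, and let $x,y\in\cH_{\tau_0}$ have norm at
most $1$. We compute in two ways the quantity
\[ \Omega=J^{-|\cC'|/2}\sum_{\bl\in[J]^{\cC'}}
\langle Q_\bl y,F_\bl Q_\bl x\rangle . \]

First we use the low-degree approximations. Up to sign, $F_\bl$ is the function
$g^{\otimes m|\cC'|}$ of at most $2kn$ commuting involutions $z_\alpha$, and
$Q_\bl$ is the product of the corresponding $q_\alpha$. Lemma~\ref{bool} with
$i=2km$ provides polynomials $W,Z$ of degree at most $\Delta$ such that
\[ (W-Z)(z)\le F_\bl\le(W+Z)(z) \]
as symmetric operators, and $|\E W|\le\E Z\le2^{-km}$. The polynomials $W\pm Z$
have at most $(2kn)^\Delta$ non-constant monomials, with coefficients at most
$3$ in absolute value. For a unit vector $u\in\cH_{\tau_0}$,
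Lemma~\ref{vac}(ii) therefore gives
\[ |\langle Q_\bl u,F_\bl Q_\bl u\rangle|
\le2^{1-km}+3(2kn)^\Delta2^{-p}\le2^{2-k^6}. \]
By polarization, $|\Omega|\le J^k2^{3-k^6}$, which is negligible.

Second, we expand every $Q_{j,l}$ as $1-P_{j,l}$. Writing $\bl|\cS$ for the
restriction of $\bl$ to $\cS$, we obtain
\begin{gather*}
\Omega=\sum_{\cS,\cS'\subset\cC'}(-1)^{|\cS|+|\cS'|}\,\Omega_{\cS,\cS'},\\
\Omega_{\cS,\cS'}=J^{-|\cC'|/2}\sum_{\bl\in[J]^{\cC'}}
\langle P_{\bl|\cS'}\,y,\,F_\bl P_{\bl|\cS}\,x\rangle .
\end{gather*}
Here $\Omega_{\emptyset,\emptyset}=\langle y,Y_{\cC'}x\rangle$. In a general
term, summing over the indices $l_j$ with $j\notin\cS\cup\cS'$ produces the
operator $Y_{\cC'\setminus(\cS\cup\cS')}$, whose norm is at most $M^{2k}$.
Cauchy--Schwarz in the remaining indices and (\ref{bessel2}) give
\[ |\Omega_{\cS,\cS'}|\le M^{2k}(2n)^{4k}J^{-|\cS\cap\cS'|/2}. \]
So the terms in which $\cS$ and $\cS'$ intersect are negligible. For disjoint
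sets we have exactly
\[ \Omega_{\cS,\cS'}=\big\langle G_{\cS'}y,\,
Y_{\cC'\setminus(\cS\cup\cS')}\,G_\cS x\big\rangle . \]
There are at most $2^{4k}$ terms in all. Thus, up to a negligible error,
$\langle y,Y_{\cC'}x\rangle$ is a signed sum of expressions of the same kind
with fewer factors. By the Claim, each factor removed lowers the level of one
of the two vectors by $\Lambda$.

Accordingly, for $0\le i\le2k$ let $a_i$ be the supremum of
$|\langle y,Y_{\cC'}x\rangle|$ over $\cC'\subset\cC$ of size $i$ and over
vectors $x\in\cH_\tau$, $y\in\cH_{\tau'}$ of norm at most $1$, where
\[ \tau,\tau'\le\tau_0,\qquad\tau+\tau'<i\Lambda . \]
We have $a_0=0$, since one of $\tau,\tau'$ is then negative. There are at most
$(4k)^j$ disjoint pairs $\cS,\cS'$ with $|\cS|+|\cS'|=j$. Replace $G_\cS x$ and
$G_{\cS'}y$ by their projections onto the spaces in the Claim, and use
(\ref{bessel2}). This gives
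\[ a_i\le\epsilon_1+\sum_{j=1}^i(8kn)^ja_{i-j} \]
for a negligible $\epsilon_1$ independent of $i$. By induction,
$a_i\le\epsilon_1(24kn)^i$.

Finally, $2k\Lambda\ge10M/3>2\tau_0$ by the choice of $d$. So the supremum
defining $a_{2k}$ includes all unit vectors supported on $T$. As $J=2^{k^2}$
and $\log M=O(\log k)$, we conclude that
$a_{2k}\le M^{O(k)}J^{-1/2}\le J^{-1/3}$.
\end{proof}

\appendix

\section{Construction of the subspaces $V_v$}\label{appguv}

We use the following result \cite[Theorem 3.3]{GUV}. Its use as a linear map
is due to Cheraghchi \cite{Ch}.

\begin{thm*}[Guruswami--Umans--Vadhan]
Let $P$ be an irreducible polynomial of degree $a$ over $\F_D$, and let $h,b$
be positive integers. For a polynomial $f$ of degree less than $a$ and for
$v\in\F_D$, put
\[ \Gamma_v(f)=\big(f(v),\,(f^h\bmod P)(v),\,\dots,\,
(f^{h^{b-1}}\bmod P)(v)\big)\in\F_D^b . \]
Then every set $T$ of at most $h^b$ such polynomials satisfies
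\[ \sum_v|\Gamma_v(T)|\ge\big(D-(a-1)(h-1)b\big)|T| . \]
\end{thm*}

\begin{proof}[Proof of Lemma A]
Take
\[ a=\lceil M/k^{12}\rceil,\qquad h=2^{k^{12}-k^{11}},\qquad
b=\lfloor(M-2d)/k^{12}\rfloor, \]
and embed $\G$ linearly over $\F_2$ in the polynomials of degree less than $a$.
Since $h$ is a power of $2$, the map $\Gamma_v$ is $\F_2$-linear. Its kernel
$V_v$ in $\G$ has dimension at least $M-bk^{12}\ge2d$, and
$|\Gamma_v(T)|=|T/V_v|$. Moreover,
\[ ahb\le M^22^{-k^{11}}D\le\eps D,\qquad
\log h^b\ge(1-1/k)(M-2d-k^{12})\ge\tau_* . \]
The polynomial $P$ can be found by exhaustive search in time polynomial in $N$.
\end{proof}

\section{Proof of Lemma~B}\label{apptanner}

\begin{proof}
Put $a=\beta_0^2/4$. If $y\in E_0$ and $U$ is a set of at most $aL$
coordinates, then
\[ \beta_0\sqrt L\,\|y\|\le\|y\|_1\le\sqrt{aL}\,\|y\|+\sqrt L\,\|y_{U^c}\|, \]
so $\|y\|\le(2/\beta_0)\|y_{U^c}\|$.

For a set $T$ of edges, call a vertex {\em $T$-heavy} if it meets more than
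$aL$ edges of $T$. Let $T'$ be the set of edges with two $T$-heavy endpoints.
Every edge outside $T'$ has an endpoint that is not $T$-heavy. Summing the
square of the last inequality over such vertices gives
\begin{equation}\label{step}
\|x_{(T')^c}\|^2\le\frac8{\beta_0^2}\|x_{T^c}\|^2 .
\end{equation}

Let $T_0$ consist of the $\lfloor a^2N'/2\rfloor$ edges on which $|x|$ is
largest. Then
\[ \|x_{T_0^c}\|^2\le\frac{2\|x\|_1^2}{a^2N'} . \]
On each side of the graph, at most a fraction $a/2$ of the vertices are
$T_0$-heavy. A $T_0'$-heavy vertex sends more than $aL$ edges to $T_0$-heavy
vertices, which exceeds the average over its side by at least $aL/2$. By the
spectral assumption, the variance of this number of edges over a side is at
most $\lambda^2L^2$. So at most a fraction $4\lambda^2/a^2$ of each side is
$T_0'$-heavy, and $T=T_0''$ has at most $4\lambda^2N'/a^2$ edges. Two
applications of (\ref{step}) finish the proof.
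\end{proof}

\end{document}
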